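\documentclass[letter]{ptptex}
\usepackage{amsmath}

\title{A Brans-Dicke bound from DECIGO that grows\\
linearly with the mission length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\inst{}

\abst{%
We derive analytic lower bounds on the information about the Brans-Dicke parameter
$\omega_{\mathrm{BD}}$ that DECIGO collects from neutron star (NS)/black hole (BH) binaries.
Existing DECIGO population forecasts follow each binary for one year and assume circular
orbits. They give $\omega_{\mathrm{BD}}>3.77\times10^8$ for one year of mergers, improving
as the square root of time.
We construct explicit filters that remove all the general relativistic phase parameters
exactly, and apply them to the whole recorded inspiral of each binary.
With the same noise curve, waveform and population, $N$ interferometers operating for $T$
years ($3\le T\le10$) reach at least
$\omega_{\mathrm{BD}}>2.42\times10^8\sqrt{N(T^2-5.5)}$.
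For one constellation this is $1.5\times10^9$ after five years and $3.3\times10^9$ after ten,
which is 2.0 and 2.9 times the earlier forecast extended to the same mission.
We also obtain a bound in which the small eccentricity of every binary is a free parameter.
For three constellations it is $4.1\times10^8$ after five years and $1.1\times10^9$ after ten.
}

\begin{document}

\maketitle

\quad A light scalar field accompanies the metric in many of the theories proposed to account
for cosmic acceleration. The standard example is Brans-Dicke theory~\cite{brans}, whose
departure from general relativity is measured by $\bar\omega\equiv1/\omega_{\mathrm{BD}}$.
Tracking of the Cassini spacecraft gave $\omega_{\mathrm{BD}}>4\times10^4$~\cite{cassini},
and timing of the pulsar PSR J0337+1715 now gives
$\omega_{\mathrm{BD}}>1.5\times10^5$~\cite{freire}.
Gravitational waves can do much better, because a neutron star (NS) orbiting a black hole
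(BH) emits scalar dipole radiation, whose effect on the phase accumulates over millions of
cycles.

The matched filtering test of this effect is due to Will~\cite{will}. It was developed for
LISA in Refs.~\citen{scharre,willyunes,berti,lisa}, and it has been known since those studies
that a single source gives a better bound when it is followed for longer.
Yagi and Tanaka~\cite{yt} applied the test to DECIGO~\cite{kawamura}. They combined the
$10^4$ NS/BH mergers expected in one year and found $\omega_{\mathrm{BD}}>3.77\times10^8$.
For as many events the Einstein Telescope reaches about $10^6$~\cite{zhang}.
Carson \textit{et al}.~\cite{carson} repeated the DECIGO analysis with a newer waveform and a
narrow prior on the NS spin, and also considered joint observation with a ground-based
detector. They report Brans-Dicke bounds consistent with Ref.~\citen{yt}.
Perkins \textit{et al}.~\cite{perkins} stacked BH/BH catalogues over many years, but such
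binaries emit no dipole radiation in Brans-Dicke theory.
To our knowledge, Refs.~\citen{yt,carson} remain the strongest forecasts for
$\omega_{\mathrm{BD}}$.

Both of them keep only the last year of each inspiral, and both take the orbits to be
circular. The first choice discards the slowest part of the motion, where the dipole term is
largest. The second is a serious assumption at this precision. Choi \textit{et
al}.~\cite{choi} found that an eccentricity of $10^{-4}$ at 0.1\,Hz already biases deci-Hz
measurements of BH/BH binaries, and Wang and Shao~\cite{wang} found eccentricity to be
strongly degenerate with dipole emission.

In this letter we remove both restrictions. We keep the noise curve, the waveform and the
source population of Ref.~\citen{yt}, and consider $N$ interferometers with independent noise
that operate for $T$ years. We show that the $1\sigma$ constraint is at least as strong as
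\begin{align}
\omega_{\mathrm{BD}}&>2.42\times10^8\sqrt{N\,(T^2-5.5)}
&&\text{(circular orbits, $3\le T\le10$)},\label{main}\\
\omega_{\mathrm{BD}}&>2.7\times10^7\sqrt{N\,(T^{5/2}-17)}
&&\text{(free eccentricities, $5\le T\le10$)}.\label{mainecc}
\end{align}
Like their predecessors, these are forecasts based on the Fisher information, and so they
hold at leading order in the inverse signal to noise ratio (SNR). We use the
pattern-averaged waveform and impose no priors. No simulation or numerical matrix inversion
is involved, and every number follows by arithmetic from the formulae given below.

\quad We begin with the noise. Let
\begin{equation}
y\equiv(f_0/f)^{1/3},\qquad f_0=0.1\,\mathrm{Hz},
\end{equation}
and write the spectral density as $S_h=S_0\,s(y)$ with
$S_0=5.3\times10^{-48}\,\mathrm{Hz}^{-1}$.
In the model of Ref.~\citen{yt}, the instrument contributes
$1+x^2+2.3\times10^{-7}/[x^4(1+x^2)]+2.6\times10^{-8}/x^4$ to $s$, where $x=f/7.36$\,Hz.
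This is at most $1+1.847\times10^{-4}y^{-6}+7.512\,y^{12}$.
Fitting out the galactic binaries raises it by less than one part in $10^4$ for
$f\ge0.04$\,Hz. The unsubtracted NS foreground,
$1.3\times10^{-50}(f/\mathrm{Hz})^{-7/3}\,\mathrm{Hz}^{-1}$, adds less than $0.53\,y^7$.
The extra-galactic white dwarf foreground is
$4.2\times10^{-47}(f/\mathrm{Hz})^{-7/3}\,\mathrm{Hz}^{-1}$~\cite{berti,lisa}, multiplied by
the cutoff $\exp[-2(f/0.05\,\mathrm{Hz})^2]$. It adds less than $1708\,y^7e^{-8/y^6}$.
Since the maximum of $y^{-17}e^{-8/y^6}$ is $[17/(48e)]^{17/6}<3.107\times10^{-3}$, we have,
for $f\ge0.04$\,Hz,
\begin{equation}
s(y)\le\sum_jc_jy^j\equiv
1.85\times10^{-4}y^{-6}+1+0.53\,y^7+7.52\,y^{12}+5.31\,y^{24}.
\label{noise}
\end{equation}
The band ends at 100\,Hz, that is at $y=0.1$. Each triangular constellation provides two
interferometers. Two of the four planned constellations are co-located and see the same
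foreground, so we use at most three of them ($N=6$).

The pattern-averaged restricted 2PN waveform, given in Eqs.~(27)--(29) of Ref.~\citen{lisa},
is (with $G=c=1$)
\begin{equation}
\tilde h=\frac{\sqrt3}{2}\frac{\mathcal M^{5/6}f^{-7/6}}{\sqrt{30}\,\pi^{2/3}D_L}\,e^{i\Psi},
\qquad
\Psi=p(y)-B\,\bar\omega\,y^7-B_e\,e_0^2\,y^{34/3},
\label{wave}
\end{equation}
where
\begin{equation}
B=\frac{5\,\mathcal S^2\eta^{2/5}}{3584}(\pi\mathcal Mf_0)^{-7/3},\qquad
B_e=\frac{3}{128}\,\frac{2355}{1462}(\pi\mathcal Mf_0)^{-5/3}.
\end{equation}
Here $\mathcal M$ is the redshifted chirp mass, $\eta$ the symmetric mass ratio, $D_L$ the
luminosity distance, $e_0$ the eccentricity at $f_0$, and $\mathcal S=0.3$ the difference
between the sensitivities of the two bodies. The coalescence time and phase, the masses and
the spin couplings $\beta$ and $\sigma$ determine $p$. We need only the fact that
\begin{equation}
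p\in\mathcal V\equiv\mathrm{span}\{y^{-3},1,y,y^2,y^3,y^5\}.
\end{equation}
When $e_0^2$ is a free parameter, we add $y^{34/3}$ to $\mathcal V$.
The squared SNR accumulates as
\begin{equation}
d\rho^2=\frac{4N|\tilde h|^2}{S_h}|df|=K\,\frac{y^3dy}{s(y)},\qquad
K=\frac{3N\mathcal M^{5/3}f_0^{-4/3}}{10\,\pi^{4/3}D_L^2S_0}.
\end{equation}
For a $(1.4,10)M_\odot$ binary at redshift $z$,
\begin{equation}
B=1.439\times10^8(1+z)^{-7/3},\qquad
K=2.219\times10^5N(1+z)^{5/3}(\mathrm{Gpc}/D_L)^2.
\label{BK}
\end{equation}
If the observation starts a time $\tau$ before coalescence, it covers $y^8\le\theta$, where
\begin{equation}
\theta=(1+z)^{5/3}\,\tau/\tau_0,\qquad \tau_0=1.53\,\mathrm{yr}.
\label{theta}
\end{equation}
We use only sources with $z\le2$, whose last stable orbit lies above 100\,Hz.

Let $I$ be the Fisher information on $\bar\omega$ at $\bar\omega=0$, after marginalising over
the other parameters. The constraint is then $\omega_{\mathrm{BD}}>\sqrt I$.
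Geometrically, $I$ is the squared noise-weighted distance from
$\partial\tilde h/\partial\bar\omega$ to the span of the other derivatives of $\tilde h$.
Variations of the amplitude are orthogonal to variations of the phase, and the other
parameters vary the phase only within $\mathcal V$. Therefore
\begin{equation}
I\ge KB^2q(\theta),\qquad
q(\theta)\equiv\min_{p\in\mathcal V}\int_{0.1}^{\theta^{1/8}}(y^7-p)^2\,\frac{y^3dy}{s(y)},
\label{q}
\end{equation}
with $q=0$ if the range is empty. The function $q$ is the same for all sources, and it is
nondecreasing.

To bound $q$ from below, take a filter $w(y)$ that is supported in the range of integration
and satisfies $\int wp\,dy=0$ for all $p\in\mathcal V$. Then
$\int w\,(y^7-p)\,dy=\int wy^7dy$, and the Cauchy-Schwarz inequality gives
\begin{equation}
q\ge\frac{a^2}{\int w^2s\,y^{-3}dy}\ge\frac{a^2}{\sum_jv_j},\qquad
a\equiv\int wy^7dy,\quad v_j\equiv c_j\int w^2y^{j-3}dy.
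\label{dual}
\end{equation}
This bound contains $s$ instead of $1/s$, so all its integrals are elementary.

Such filters can be written down exactly by means of divided differences~\cite{deboor}.
For knots $y_1>\dots>y_n>0$, put
\begin{equation}
[F]\equiv\sum_i\frac{F(y_i)}{\prod_{l\ne i}(y_i-y_l)},\qquad
H\equiv\sum_i\frac1{y_i}.
\end{equation}
Let $h_k$ be the complete symmetric polynomial of degree $k$ in the knots, so that $h_0=1$ and
$h_1=\sum_iy_i$. We use the standard identities
\begin{equation}
[y^k]=0\quad(0\le k<n-1),\qquad [y^{n-1+k}]=h_k,\qquad [y^{-2}]=H\,[y^{-1}].
\label{dd}
\end{equation}
Define
\begin{equation}
P(y)=
\begin{cases}
y(h_1-y)-h_1/H & (n=8),\\
y^2(h_1-y)-\kappa\,(y-1/H) & (n=9),
\end{cases}
\label{P}
\end{equation}
and let $w$ be the step function that vanishes outside $(y_n,y_1)$ and equals
\begin{equation}
w_k=\sum_{i\le k}\frac{P(y_i)}{\prod_{l\ne i}(y_i-y_l)}
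\qquad\text{for}\quad y_{k+1}<y<y_k.
\label{w}
\end{equation}
Since $[P]=0$, summation by parts gives $\int w\,\Phi'dy=[P\Phi]$ for any smooth $\Phi$.

We must check that $[P\Phi]=0$ for the antiderivatives
$\Phi=y,y^2,y^3,y^4,y^6$ and $y^{-2}$ of the functions in $\mathcal V$.
For the first four, $P\Phi$ is a polynomial of degree less than $n-1$.
For $y^6$, Eq.~(\ref{dd}) gives $h_1h_0-h_1=0$.
For $y^{-2}$, it gives a multiple of $[y^{-1}]-[y^{-2}]/H=0$.
When $n=9$ all this holds for any $\kappa$, and the choice
\begin{equation}
\kappa=\frac{[\,y^2(h_1-y)\,y^{37/3}\,]}{[\,(y-1/H)\,y^{37/3}\,]}
\label{kappa}
\end{equation}
removes the eccentricity term as well. Finally, taking $\Phi=y^8$ and using
$h_1h_2-h_3=(h_1^3-\sum_iy_i^3)/3$, we obtain
\begin{align}
8a&=\frac13\Bigl(h_1^3-\sum_iy_i^3\Bigr)-
\begin{cases}
h_1^2/H & (n=8),\\
\kappa\,(h_1-1/H) & (n=9),
\end{cases}\label{a}\\
v_j&=\frac{c_j}{j-2}\sum_{k=1}^{n-1}w_k^2\bigl(y_k^{\,j-2}-y_{k+1}^{\,j-2}\bigr).\label{v}
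\end{align}

\begin{table}[t]
\caption{\label{filters}
The three filters. Each is defined exactly by its knots, through
Eqs.~(\ref{P})--(\ref{kappa}). For filter C, $\kappa=2533.6/310.91=8.149$.
In the lower part, $a$ is rounded down, and the $v_j$ are rounded up and given in units of
$10^6$.}
\begin{center}
\small
\begin{tabular}{cc||rrrrrrrrr}
A & $y_k$ & 1.16 & 1.06 & 0.92 & 0.73 & 0.53 & 0.35 & 0.22 & 0.13 & \\
  & $w_k$ & 849.3 & $-2127$ & 2467 & $-2238$ & 1516 & $-702.4$ & 112.9 & & \\ \hline
B & $y_k$ & 1.26 & 1.13 & 0.96 & 0.75 & 0.53 & 0.35 & 0.22 & 0.13 & \\
  & $w_k$ & 313.9 & $-942.2$ & 1342 & $-1361$ & 1116 & $-555.1$ & 91.8 & & \\ \hline
C & $y_k$ & 1.26 & 1.17 & 1.03 & 0.86 & 0.67 & 0.48 & 0.33 & 0.21 & 0.13\\
  & $w_k$ & $-514.5$ & 1586 & $-3085$ & 4090 & $-4087$ & 3342 & $-1449$ & 257.4 &
\end{tabular}

\vspace{3mm}
\begin{tabular}{c||cccccc}
filter & $a$ & $v_{-6}$ & $v_0$ & $v_7$ & $v_{12}$ & $v_{24}$\\ \hline
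A (circular)  & 5.202 & 5.84 & 15.67 & 0.78 & 7.99 & 7.93\\
B (circular)  & 5.933 & 3.75 & 7.37  & 0.27 & 3.23 & 6.74\\
C (eccentric) & 3.193 & 32.8 & 69.7  & 1.82 & 18.5 & 30.9
\end{tabular}
\end{center}
\end{table}

\begin{table}[t]
\caption{\label{ends}
The lower bound $\hat q$ of Eq.~(\ref{qhat}) at the ends of each interval, and the values
required by Eqs.~(\ref{qc}) and (\ref{qe}). Both are in units of $10^{-6}$.}
\begin{center}
\small
\begin{tabular}{c||ccc|cc|ccc}
filter & \multicolumn{3}{c|}{A} & \multicolumn{2}{c|}{B} & \multicolumn{3}{c}{C}\\
$\theta$ & 1.2 & 3.5 & 4.7 & 4.7 & 9 & 1.5 & 4.5 & 9\\ \hline
$\hat q$ & 0.0922 & 0.773 & 1.044 & 1.047 & 2.18 & 0.00233 & 0.0346 & 0.103\\
required & 0.0906 & 0.770 & 1.034 & 1.034 & 1.98 & 0.00221 & 0.0344 & 0.0972
\end{tabular}
\end{center}
\end{table}

Table~\ref{filters} lists the three filters that we need. The space $\mathcal V$ is spanned by
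powers of $y$, so a rescaled filter $w(y/\lambda)$ still annihilates it. Choosing $\lambda$ to
put the first knot at the start of the observation, we find from Eq.~(\ref{dual}) that
\begin{equation}
q(\theta)\ge\hat q(\theta)\equiv\frac{a^2\lambda^{18}}{\sum_jv_j\lambda^j},
\qquad\lambda=\frac{\theta^{1/8}}{y_1}.
\label{qhat}
\end{equation}
For the values of $\theta$ used below, the rescaled filters lie between 0.043\,Hz and 79\,Hz.
They are thus inside the band, and Eq.~(\ref{noise}) applies.

The logarithm of a positive sum of exponentials is convex, so $\ln\hat q$ is concave in
$\ln\theta$. Hence $\hat q$ exceeds a power law throughout an interval if it does so at both
ends. The end values in Table~\ref{ends} therefore prove that, for circular orbits,
\begin{equation}
10^6q\ge
\begin{cases}
0.22\,\theta^2/3.5 & (1.2\le\theta\le3.5),\\
0.22\,\theta & (3.5\le\theta\le9),
\end{cases}
\label{qc}
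\end{equation}
and that, with free eccentricity,
\begin{equation}
10^6q\ge
\begin{cases}
8\times10^{-4}\,\theta^{5/2} & (1.5\le\theta\le4.5),\\
3.6\times10^{-3}\,\theta^{3/2} & (4.5\le\theta\le9).
\end{cases}
\label{qe}
\end{equation}
The guaranteed information thus keeps growing in proportion to the tracking time, even where
the white dwarf foreground dominates and the SNR has almost stopped growing. The early data
are useful because they separate $y^7$ from the general relativistic terms.

The normalisation can be checked against a numerical result of Ref.~\citen{yt}. For a
$(1.4,50)M_\odot$ binary observed from 0.0776\,Hz we have $B=1.74\times10^7$, and filter A
gives $q\ge2.84\times10^{-7}$. Also
$\rho^2/K\le\int_0^\infty y^3dy/(1+7.5y^{12})<0.155$. At $\rho=10$ our inequalities give
$\omega_{\mathrm{BD}}>2.3\times10^5$. As expected of a lower bound, this lies slightly below
the value $2.66\times10^5$ found there by inverting the Fisher matrix.

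We now add up the sources. The population of Ref.~\citen{yt}, which is based on
Ref.~\citen{cutler}, consists of $(1.4,10)M_\odot$ binaries. Their number per unit observer
time and unit redshift is
\begin{equation}
\frac{4\pi r^2\,\dot n_0R(z)}{H_0(1+z)E(z)},\qquad E(z)=\sqrt{0.3(1+z)^3+0.7}.
\end{equation}
Here $r=D_L/(1+z)$, $H_0=72$\,km/s/Mpc and $\dot n_0=10\,\mathrm{Gpc}^{-3}\mathrm{yr}^{-1}$.
The evolution factor is $R=1+2z$ for $z\le1$ and $R=3(5-z)/4$ for $1\le z\le5$.
A binary that merges a time $\tau$ after the start of the mission has been recorded for that
whole time, and $\tau$ is uniformly distributed up to $T$ years. Each binary has its own
masses, spins and eccentricity, so the marginalised informations add. Using
Eqs.~(\ref{BK})--(\ref{q}) and $4\pi\dot n_0/H_0=523.2\,\mathrm{Gpc}^{-2}\mathrm{yr}^{-1}$, we
find for the expected total
\begin{equation}
I_{\mathrm{tot}}\ge3.67\times10^{24}\,N\int_0^2\mu(z)\,
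\Omega\!\left(\frac{(1+z)^{5/3}\,T}{1.53}\right)dz,
\label{total}
\end{equation}
where
\begin{equation}
\mu(z)=\frac{R(z)}{(1+z)^{23/3}E(z)},\qquad
\Omega(\Theta)=\int_0^\Theta q(\theta)\,d\theta.
\end{equation}

Since $q$ is nondecreasing, $\Omega$ is convex. By Jensen's inequality we may replace its
argument by the mean taken with weight $\mu$. Only two smooth integrals are then needed.
Simpson's rule, with step $1/8$ on $[0,1]$ and $1/4$ on $[1,2]$, gives
$\int\mu\,dz\simeq0.180$ and $\int\mu\,(1+z)^{5/3}dz\simeq0.248$. Hence
\begin{equation}
I_{\mathrm{tot}}\ge6.6\times10^{23}\,N\,\Omega(0.90\,T).
\label{jensen}
\end{equation}
Integrating Eqs.~(\ref{qc}) and (\ref{qe}) gives, respectively,
\begin{equation}
10^6\,\Omega\ge0.11\,(\Theta^2-4.42),\qquad
10^6\,\Omega\ge1.44\times10^{-3}\,(\Theta^{5/2}-13),
\label{Omega}
\end{equation}
for $\Theta$ between the break point (3.5 or 4.5) and 9. These inequalities also hold below
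the break points, since their right hand sides then fall faster with decreasing $\Theta$ than
the integrals of Eqs.~(\ref{qc}) and (\ref{qe}) do. Substituting Eq.~(\ref{Omega}) into
Eq.~(\ref{jensen}), taking the square root and rounding down, we arrive at
Eqs.~(\ref{main}) and (\ref{mainecc}).

\begin{table}[t]
\caption{\label{result}
Constraints on $\omega_{\mathrm{BD}}$, in units of $10^8$, for a mission of $T$ years. The
first line is the forecast of Ref.~\citen{yt} extended to the same mission,
$3.77\sqrt{T-1}$.}
\begin{center}
\begin{tabular}{lc||ccc}
analysis & $N$ & $T=3$ & $T=5$ & $T=10$\\ \hline
last year only, circular & 2 & 5.3 & 7.5 & 11.3\\ \hline
whole inspiral, circular & 2 & 6.4 & 15.1 & 33.2\\
 & 6 & 11.0 & 26.1 & 57.6\\ \hline
whole inspiral, free eccentricity & 2 & -- & 2.3 & 6.6\\
 & 6 & -- & 4.1 & 11.4
\end{tabular}
\end{center}
\end{table}

Table~\ref{result} compares the results. The value $3.77\times10^8$ refers to $N=2$ and to one
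year of mergers, each preceded by a year of data. A mission of $T$ years contains $T-1$ such
years. At equal noise, population, number of interferometers and mission length,
Eq.~(\ref{main}) is stronger by factors of 1.2, 2.0 and 2.9 for $T=3$, 5 and 10. If the
earlier analysis is also credited with a full year of data for the mergers of the first year,
these factors become 1.0, 1.8 and 2.8. The earlier value includes spin priors and a gain from
spin precession, neither of which we have used.

The linear growth also bears on the design of the mission. Consider three constellations that
last three years each. With one-year tracks it hardly matters whether they fly together
($9.2\times10^8$) or one after another ($1.1\times10^9$). With whole inspirals, flying them one
after another gives at least $2.9\times10^9$ from the same hardware. All these numbers scale
as $\sqrt{\dot n_0}$. The measured NS/BH merger rate,
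$5.0$--$31.8\,\mathrm{Gpc}^{-3}\mathrm{yr}^{-1}$~\cite{gwtc}, would multiply them by
$0.7$--$1.8$ for the masses assumed here.

The filters also show when Eq.~(\ref{mainecc}) must be used. If a circular filter is applied
to an eccentric signal, Eq.~(\ref{wave}) shifts the estimate of $\bar\omega$ by
\begin{equation}
\delta\bar\omega=\frac{B_e}{B}\,\frac{3\,[P\,y^{37/3}]}{37\,a}\,\lambda^{13/3}e_0^2
=b\,\lambda^{13/3}(1+z)^{2/3}e_0^2,
\end{equation}
where $b=2.3$ for filter A and $b=3.0$ for filter B. This shift is positive for every binary.
It therefore cannot produce a falsely strong limit, in agreement with the remarks on
eccentricity in Refs.~\citen{yt,lisa}. However, it does not average away either. At
$e_0=10^{-4}$ it is already about ten times $1/(3.77\times10^8)$, and reaching
Eq.~(\ref{main}) requires an rms eccentricity of about $10^{-5}$ or less. Filter C has no
such shift. The price is a factor of five to six in the guaranteed bound, so
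Eq.~(\ref{mainecc}) needs more data than were assumed in Ref.~\citen{yt} to pass
$3.77\times10^8$. With three constellations it does so within five years.

Our inequalities concern the waveform (\ref{wave}), which is truncated at 2PN order and at
leading order in $e_0^2$. It contains neither the sky position nor any acceleration of the
source. In Ref.~\citen{yt}, restoring the angles weakened the single-source bound at equal
SNR by about a factor of two without precession, and strengthened it by about 20\% with
precession. We have applied neither correction. We have not repeated the calculation with the
waveform of Ref.~\citen{carson}, although the spin priors and ground-based data used there can
only add to the information in a given model. Nor have we improved the bound on the graviton
mass in Ref.~\citen{yt}. A further power law in the phase, such as that from a constant
acceleration, can be removed by adding one more knot to the filter. Working out its cost,
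together with the effect of precession over several years, is the natural next step.

\end{document}
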